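\documentclass[a4paper,11pt,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}
\usepackage[left=2.5cm,right=2.5cm,top=2.6cm,bottom=2.6cm]{geometry}
\setenumerate{label=(\roman*)}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\tor}{tor}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Id}{Id}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\UO}{\mathcal{U}}
\newcommand{\VN}{\mathcal{N}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\FP}{\mathrm{FP}}
\newcommand{\eps}{\varepsilon}

\newtheorem{problem}{Problem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
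\theoremstyle{remark}
\newtheorem{remark}{Remark}

\title{The Thurston norm of a group without the Atiyah Conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $G$ be any finitely presented group, or more generally any group of type $\FP_2(\ell^2)$, with $b_1^{(2)}(G)=0$. We prove that the function $\phi\mapsto b_1^{(2)}(\ker\phi)$ on epimorphisms $G\to\Z$ extends to a seminorm on $H^1(G;\RR)$. This answers a question of Jaikin-Zapirain, Kudlinska and S\'anchez-Peralta, who treated torsion-free groups satisfying the Strong Atiyah Conjecture. The theorem has a version in every degree, in which no $L^2$-Betti number is required to vanish.

We also show that finite generation is not enough: every even function on the primitive vectors of $\Z^d$ with values in $[0,\infty]$ arises from a finitely generated group with $b_1^{(2)}=0$. Finally, the seminorms are polyhedral under the Weak Atiyah Conjecture, but in each degree $k\ge2$ there is a group of type $\mathrm F_\infty$ whose seminorm is not polyhedral.
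\end{abstract}

\maketitle

\section{Introduction}

Thurston \cite{Th86} equipped the first real cohomology of a compact orientable $3$-manifold with a polyhedral seminorm, which measures the least complexity of a surface dual to an integral class. This seminorm can often be read off from the fundamental group. For a finitely generated group $G$ and $\phi\in H^1(G;\QQ)$, let $\alpha_\phi\ge0$ be the generator of $\phi(G)$, and put
\[
\|\phi\|_T:=\alpha_\phi\,b_1^{(2)}(\ker\phi).
\]
Friedl and L\"uck \cite{FL19} proved that this formula gives Thurston's seminorm for irreducible $3$-manifolds with empty or toroidal boundary and infinite fundamental group.

Jaikin-Zapirain, Kudlinska and S\'anchez-Peralta \cite{JKS26} call $\|\cdot\|_T$ the \emph{Thurston map} of $G$, and they isolate a finiteness condition adapted to it. We state the condition in all degrees. Let $\UO(G)$ be the algebra of operators affiliated to $G$ and let $k\ge1$. We say that $G$ is of \emph{type $\FP_{k+1}(\ell^2)$} if the trivial $\QQ G$-module has a free resolution $(C_*,\partial_*)$ such that $C_0,\dots,C_k$ are finitely generated and
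\[
\UO(G)\otimes_{\QQ G}\coker\partial_{k+1}
\]
is a finitely presented $\UO(G)$-module. For $k=1$ this is the notion of \cite{JKS26}; see Proposition~3.1 there. Every group of type $\FP_{k+1}(\QQ)$ is of type $\FP_{k+1}(\ell^2)$.

It is shown in \cite{JKS26} that the Thurston map is finite if $G$ is of type $\FP_2(\ell^2)$ and $b_1^{(2)}(G)=0$, and the question is raised whether it is then subadditive. The main theorem of that paper gives a positive answer for torsion-free groups satisfying the Strong Atiyah Conjecture. It also shows that the resulting seminorm is polyhedral, and that the same is true in higher degrees, as Friedl, L\"uck and Tillmann had conjectured \cite[Conjecture~6.7]{FLT19}. Chen \cite{Ch26} found a different proof, and Olmez \cite{Ol26} computed these seminorms for many right-angled Artin groups. Both proofs take place over the Linnell division ring and use Kielak's single polytope theorem \cite{Ki20}, so both depend on the Atiyah Conjecture. Our first result answers the question in full.

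\begin{theorem}\label{thm:first}
Let $G$ be a group of type $\FP_2(\ell^2)$ with $b_1^{(2)}(G)=0$. Then
\[
\|\phi_1+\phi_2\|_T\le\|\phi_1\|_T+\|\phi_2\|_T\qquad\text{for all }\phi_1,\phi_2\in H^1(G;\QQ),
\]
and the Thurston map extends to a seminorm on $H^1(G;\RR)$.
\end{theorem}

The vanishing hypothesis can be removed too, if we count only the part of the $L^2$-homology of $\ker\phi$ that dies in $G$. For $\phi\in H^1(G;\QQ)$ set
\[
\|\phi\|_k:=\alpha_\phi\dim_{\UO(\ker\phi)}\ker\Bigl(H_k\bigl(\ker\phi;\UO(\ker\phi)\bigr)\longrightarrow H_k\bigl(G;\UO(G)\bigr)\Bigr).
\]

\begin{theorem}\label{thm:higher}
Let $k\ge1$ and let $G$ be a group of type $\FP_{k+1}(\ell^2)$. Then $\|\cdot\|_k$ is finite and extends to a seminorm on $H^1(G;\RR)$. If $b_k^{(2)}(G)=0$, then $\|\phi\|_k=b_k^{(2)}(\ker\phi)$ for every epimorphism $\phi\colon G\to\Z$.
\end{theorem}

In particular, every finitely presented group carries a Thurston seminorm $\|\cdot\|_1$. Integrality enters only when one asks for a polytope. Recall that $G$ satisfies the \emph{Weak Atiyah Conjecture} over $\QQ$, with denominator $l$, if the von Neumann rank of every matrix over $\QQ G$ lies in $\frac1l\Z$.

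\begin{corollary}\label{cor:polytope}
Let $G$ be a group of type $\FP_k(\QQ)$, $k\ge1$, satisfying the Weak Atiyah Conjecture over $\QQ$ with denominator $l$. Then there is a symmetric polytope $P\subseteq H_1(G;\RR)$ such that $lP$ is integral and $\|\phi\|_k=\max_{z\in P}\phi(z)$ for all $\phi\in H^1(G;\QQ)$.
\end{corollary}

The case $l=1$, $b_k^{(2)}(G)=0$ is \cite[Theorems~1.1 and~1.2]{JKS26}. Since \cite[Theorem~1.1]{JKS26} is stated for finitely generated groups, one might hope that Theorem~\ref{thm:first} holds for all of them. This is false. In that generality the Thurston map is subject to no constraint other than homogeneity.

\begin{theorem}\label{thm:wild}
Let $d\ge1$ and let $f$ be any function from the set of epimorphisms $\Z^d\to\Z$ to $[0,\infty]$ with $f(-\phi)=f(\phi)$. Then there is a finitely generated group $G$ with free abelianisation $\Z^d$ such that $b_1^{(2)}(G)=0$ and
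\[
b_1^{(2)}(\ker\phi)=f(\phi)\qquad\text{for every epimorphism }\phi\colon G\to\Z .
\]
\end{theorem}

In higher degrees, even type $\mathrm F_\infty$ does not guarantee a polytope.

\begin{theorem}\label{thm:round}
For every $k\ge2$ there are a group $G$ of type $\mathrm F_\infty$ with $b_k^{(2)}(G)=0$ and classes $\phi_1,\phi_2\in H^1(G;\Z)$ such that
\[
\|x\phi_1+y\phi_2\|_k=\sum_{n=0}^\infty\frac{|nx+y|}{2^{n+2}}\qquad\text{for all }x,y\in\RR.
\]
In particular, $\|\cdot\|_k$ is not polyhedral.
\end{theorem}

These examples leave one case of the polytope statement undecided.

\begin{problem}
Is the Thurston norm of a finitely presented group $G$ with $b_1^{(2)}(G)=0$ always polyhedral?
\end{problem}

Let us describe the proof of Theorem~\ref{thm:higher}. Two characters map $G$ to the plane, and the norm of a character in their span becomes a dimension per unit length along a line. We take the homology classes carried by one side of a large triangle and push them onto the other two sides. The classes that cannot be pushed form a small proportion, because the obstructions in disjoint translates of the triangle are independent. Comparing dimensions then gives the triangle inequality. From this point of view the Thurston map is an analogue of Milnor's directional entropy \cite{Mi88}.

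\smallskip

Section~\ref{sec:prelim} collects the facts on dimension that we need. In Section~\ref{sec:torsion} we study a single character. Theorems~\ref{thm:first} and~\ref{thm:higher} and Corollary~\ref{cor:polytope} are proved in Section~\ref{sec:convex}. Sections~\ref{sec:wild} and~\ref{sec:round} contain the constructions for Theorems~\ref{thm:wild} and~\ref{thm:round}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}
All groups are countable. Modules are left modules, and matrices act on row vectors from the right. An interval means an interval of integers. For $B\le G$ we write $I(G,B)$ for the kernel of the augmentation $\QQ[G/B]\to\QQ$.

\subsection{The von Neumann dimension}
We denote by $\VN(G)\subseteq\UO(G)$ the von Neumann algebra of $G$, and by $\tr$ its trace, extended to matrices without normalisation. For $X\in\Mat_{q\times p}(\UO(G))$ we put $\rk X=\dim_{\UO(G)}\UO(G)^qX$. We have $b_j^{(2)}(G)=\dim_{\UO(G)}H_j(G;\UO(G))$. The following facts are standard; see \cite[Chapters~6 and~8]{Lu02} and \cite[Section~2]{JKS26}.
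\begin{enumerate}[label=(D\arabic*)]
\item The dimension is additive in short exact sequences. The dimension of a directed union is the supremum of the dimensions.
\item A finitely generated submodule of $\UO(G)^p$ has the form $\UO(G)^pe$ for a projection $e\in\Mat_p(\VN(G))$, and its dimension is $\tr e$. Hence a finitely presented $\UO(G)$-module is projective and has no non-zero submodule of dimension zero.
\item For $K\le G$, the functor $\UO(G)\otimes_{\UO(K)}-$ is exact and preserves dimension. Representatives of distinct cosets $Kg$ are linearly independent over $\UO(K)$.
\item If $g\in G$ has infinite order, then $g-1$ is invertible in $\UO(G)$.
\item If $W_1\supseteq W_2\supseteq\cdots$ are submodules of a finitely generated $\UO(G)$-module, then $\dim\bigcap_nW_n=\inf_n\dim W_n$.
\end{enumerate}
To see (D5), pull back to $\UO(G)^p$ and choose $\UO(G)^pe_n\subseteq W_n$ of codimension at most $2^{-n}\eps$. Then $\tr(e_1\wedge\dots\wedge e_n)\ge\dim W_n-\eps$, and the trace is normal.

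We also use the K\"unneth formula and the vanishing of the $L^2$-Betti numbers of infinite amenable groups \cite[Theorem~6.54]{Lu02}.

\subsection{Cyclic extensions}\label{sec:cyclic}
Let $\phi\colon G\to\Z$ be non-trivial and choose $t\in G$ with $\phi(t)=\alpha_\phi$. Put
\[
R=\UO(\ker\phi),\qquad T=T_\phi=\bigoplus_{j\in\Z}Rt^j\cong R\otimes_{\QQ\ker\phi}\QQ G .
\]
This is a subring of $\UO(G)$, and $H_j(G;T)=H_j(\ker\phi;R)$. For $J\subseteq\Z$ let $T_J$ be the sum of those $Rt^j$ with $\phi(t^j)\in J$. For a $T$-module $N$ and an $R$-submodule $V$ we write
\[
d(N)=\dim_{\UO(G)}\bigl(\UO(G)\otimes_TN\bigr),\qquad V_n=V+tV+\dots+t^{n-1}V .
\]
Conjugation by $t$ preserves the trace, so $\dim_RtV=\dim_RV$. For the rest of this section $\phi$ is surjective.

The next two lemmas are versions of the F\o lner argument behind L\"uck's dimension-flatness theorem \cite[Theorem~6.37]{Lu02}; compare \cite{Ja19,LL18,Vi19}. We prove them in the form that we need.

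\begin{lemma}\label{lem:trace}
Let $I$ be an interval with $n$ elements.
\begin{enumerate}
\item If $W\subseteq T_I^p$ is an $R$-submodule, then $\dim_RW\le n\dim_{\UO(G)}\UO(G)W$.
\item If $X\in\Mat_{q\times p}(T)$, then $\dim_RT_I^qX\ge n\rk X$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) We may assume that $W$ is finitely generated. Let $\Theta$ be the column of blocks $t^j\Id_p$, $j\in I$. Then $W=R^{np}Y$, where $Y=e\Theta$ and $e\in\Mat_{np}(\VN(\ker\phi))$ is a projection of trace $\dim_RW$. Since $\Theta^*\Theta=n\Id_p$, we have $\|Y\|^2\le n$. The trace vanishes on $\VN(\ker\phi)t^j$ for $j\ne0$, so
\[
\dim_RW=\tr(e\Theta\Theta^*)=\tr(YY^*)\le\|Y\|^2\rk Y\le n\dim_{\UO(G)}\UO(G)W .
\]
(ii) By (i), the kernel of $X$ on $T_I^q$ has dimension at most $n(q-\rk X)$.
\end{proof}

\begin{lemma}\label{lem:growth}
Let $N'\subseteq N$ be $T$-modules.
\begin{enumerate}
\item If $N=TV$ with $V$ a finitely generated $R$-submodule, then $\frac1n\dim_RV_n\to d(N)$.
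\item The kernel of $\UO(G)\otimes_TN'\to\UO(G)\otimes_TN$ has dimension zero. Consequently $d$ is additive in short exact sequences, and $d(N)$ is the supremum of the values of $d$ on the finitely generated submodules of $N$.
\item In the situation of \textup{(i)}, $\frac1n\dim_R(N'\cap V_n)\to d(N')$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Write $N=T^p/K$, with $V$ the image of $R^p$. We must show that
\[
\tfrac1n\dim_R\bigl(K\cap T^p_{[0,n)}\bigr)\longrightarrow\dim_{\UO(G)}\UO(G)K .
\]
Lemma~\ref{lem:trace}(i) gives the upper bound. Let $X$ be a $q\times p$ matrix whose rows lie in $K$, with entries in $T_{[-r,r]}$. Then $K\cap T^p_{[0,n)}$ contains $T^q_{[r,n-r)}X$, which has dimension at least $(n-2r)\rk X$. Taking the supremum over $X$ gives the lower bound.

(ii) It suffices to show that $\Tor_1^T(\UO(G),Q)$ has dimension zero for every $T$-module $Q$. By passing to direct limits we may assume that $Q=T^p/K$ with $K=T^qX$, where $X$ has entries in $T_{[-r,r]}$. The dimension in question is then $d(K)-\rk X$. By Lemma~\ref{lem:trace}(i), $\dim_RT^q_{[0,n)}X\le(n+2r)\rk X$. Hence $d(K)\le\rk X$ by (i).

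(iii) Apply (i) to $N$ and to $N/N'$, and use additivity.
\end{proof}

We record how subgroups behave. If $B\le G$ and $\phi(B)=\Z$, then $T\cong R\otimes_{\UO(B\cap\ker\phi)}T_{\phi|_B}$. By (D3),
\begin{equation}\label{eq:induction}
\dim_RH_j(B;T)=b_j^{(2)}(B\cap\ker\phi).
\end{equation}
Suppose that this number vanishes for $j=k$ and $j=k-1$. Then the long exact sequence associated with $0\to I(G,B)\to\QQ[G/B]\to\QQ\to0$ gives
\begin{equation}\label{eq:relative}
b_k^{(2)}(\ker\phi)=\dim_R\Tor^{\QQ G}_{k-1}\bigl(T,I(G,B)\bigr).
\end{equation}
In the same way, if $b_k^{(2)}(B)=b_{k-1}^{(2)}(B)=0$, then
\begin{equation}\label{eq:relativeG}
b_k^{(2)}(G)=\dim_{\UO(G)}\Tor^{\QQ G}_{k-1}\bigl(\UO(G),I(G,B)\bigr).
\end{equation}

\section{The torsion part along a character}\label{sec:torsion}

Let $M$ be a $\QQ G$-module and let $\phi\colon G\to\Z$ be non-trivial. With $R$ and $T$ as in Section~\ref{sec:cyclic}, put
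\[
M^\phi=T\otimes_{\QQ G}M,\qquad\tor_\phi(M)=\ker\bigl(M^\phi\to\UO(G)\otimes_{\QQ G}M\bigr),\qquad\|\phi\|_M=\alpha_\phi\dim_R\tor_\phi(M).
\]
We set $\|0\|_M=0$, so that $\|n\phi\|_M=|n|\,\|\phi\|_M$ for all $n\in\Z$.

The following proposition says that, up to dimension zero, the torsion part consists of the elements of a fixed strip that can be pushed arbitrarily far to one side.

\begin{proposition}\label{prop:push}
Let $M=\QQ G^p/\QQ G^qX$, and let $r$ be a positive integer such that $|\phi|\le r$ on the supports of the entries of $X$. For $J\subseteq\Z$ let $M^\phi_J$ be the image of $T_J^p$ in $M^\phi$. Then:
\begin{enumerate}
\item $\|\phi\|_M\le2r\rk X$;
\item for every $c\in\Z$,
\[
\dim_R\tor_\phi(M)=\inf_{w}\ \dim_R\bigl(M^\phi_{[c-2r,c]}\cap M^\phi_{\le-w}\bigr).
\]
\end{enumerate}
\end{proposition}

\begin{proof}
Put $N=\tor_\phi(M)$. Thus $N=Z/T^qX$, where $Z=T^p\cap\UO(G)^qX$.

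(i) Replacing $\phi$ by $\phi/\alpha_\phi$ and $r$ by $\lfloor r/\alpha_\phi\rfloor$, we may assume that $\phi$ is surjective. By Lemma~\ref{lem:trace}, the module $Z\cap T^p_{[-n-r,n+r]}$ has dimension at most $(2n+2r+1)\rk X$, and its submodule $T^q_{[-n,n]}X$ has dimension at least $(2n+1)\rk X$. So its image in $N$ has dimension at most $2r\rk X$. These images exhaust $N$.

(ii) Let $I=[c-2r,c]$. We make two observations. First,
\begin{equation}\label{eq:markov}
M^\phi_{\ge c}\cap M^\phi_{\le c}\subseteq M^\phi_I .
\end{equation}
Indeed, suppose that $v_+\in T^p_{\ge c}$ and $v_-\in T^p_{\le c}$ have the same class. Write $v_+-v_-=\ell_++\ell_-$ with $\ell_+\in T^q_{>c-r}X$ and $\ell_-\in T^q_{\le c-r}X$. Then $v_+-\ell_+=v_-+\ell_-$ lies in $T_I^p$.

Second, every $T$-submodule $Q\subseteq M^\phi$ satisfies
\begin{equation}\label{eq:half}
\dim_R(Q\cap M^\phi_{\ge j})=\dim_RQ=\dim_R(Q\cap M^\phi_{\le j})\qquad(j\in\Z).
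\end{equation}
This holds because the translates of either intersection by the powers of $t$ all have the same dimension, and they form a chain with union $Q$.

By (i), $N$ has finite dimension. So \eqref{eq:half} shows that $N\cap M^\phi_{\ge c}\cap M^\phi_{\le-w}$ has the same dimension as $N$. For $-w\le c$ this module lies in $M_I^\phi$ by \eqref{eq:markov}. Hence the infimum is at least $\dim_RN$.

For the converse, consider the $T$-submodule $D=\bigcap_wM^\phi_{\le-w}$. By \eqref{eq:markov} and \eqref{eq:half},
\[
\dim_RD=\dim_R(D\cap M^\phi_I)<\infty,
\]
and by (D5) this number is the infimum in the statement. Lemma~\ref{lem:growth} now gives $d(D)=0$. So the image of $D$ spans a submodule of dimension zero in the finitely presented module $\UO(G)\otimes_{\QQ G}M$. By (D2) this submodule is trivial, that is, $D\subseteq N$.
\end{proof}

\begin{lemma}\label{lem:limit}
Let $M$ be a finitely generated $\QQ G$-module such that $\UO(G)\otimes_{\QQ G}M$ is finitely presented. Then there are finitely presented $\QQ G$-modules $M_i$ such that, for every $\phi$, the sequence $\|\phi\|_{M_i}$ decreases to $\|\phi\|_M$. In particular, $\|\phi\|_M<\infty$.
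\end{lemma}

\begin{proof}
Write $M=\QQ G^p/\bigcup_iK_i$, where $K_1\subseteq K_2\subseteq\cdots$ are finitely generated, and let $M_i=\QQ G^p/K_i$. By hypothesis the chain $\UO(G)K_i$ stabilises, so we may assume that it is constant. Then $Z=T^p\cap\UO(G)K_i$ does not depend on $i$, and
\[
\tor_\phi(M_i)=Z/TK_i,\qquad\tor_\phi(M)=Z\big/\textstyle\bigcup_iTK_i .
\]
As $Z/TK_1$ has finite dimension by Proposition~\ref{prop:push}(i), the result follows from (D1).
\end{proof}

\begin{lemma}\label{lem:integral}
Let $G$ satisfy the Weak Atiyah Conjecture over $\QQ$ with denominator $l$, and let $M$ be a finitely generated $\QQ G$-module. Then $\UO(G)\otimes_{\QQ G}M$ is finitely presented, and $\|\phi\|_M\in\frac1l\Z$ for every $\phi\colon G\to\Z$.
\end{lemma}

\begin{proof}
In the notation of the previous proof, the dimensions of the modules $\UO(G)K_i$ are bounded and lie in $\frac1l\Z$. So this chain stabilises by (D2), which proves the first assertion.

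For the second, Lemma~\ref{lem:limit} allows us to assume that $M=\QQ G^p/\QQ G^qX$. If $J$ is finite, then
\[
\dim_RM_J^\phi=\lim_{n\to\infty}\Bigl(\dim_R\bigl(T_J^p+T^q_{[-n,n]}X\bigr)-\dim_RT^q_{[-n,n]}X\Bigr).
\]
Both terms on the right are ranks of matrices over $\QQ\ker\phi$, so $\dim_RM^\phi_J\in\frac1l\Z$. Since $M^\phi_I+M^\phi_J=M^\phi_{I\cup J}$, also $\dim_R(M^\phi_I\cap M^\phi_J)\in\frac1l\Z$ for finite $I$ and $J$. Let $J$ increase to a half-line and apply Proposition~\ref{prop:push}(ii).
\end{proof}

\section{The triangle inequality}\label{sec:convex}

\subsection{The Thurston norm of a module}
The results of this section follow from a statement about modules.

\begin{theorem}\label{thm:modules}
Let $G$ be a group and let $M$ be a finitely generated $\QQ G$-module such that $\UO(G)\otimes_{\QQ G}M$ is finitely presented. Then
\[
\|\phi_1+\phi_2\|_M\le\|\phi_1\|_M+\|\phi_2\|_M\qquad\text{for all }\phi_1,\phi_2\in\Hom(G,\Z).
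\]
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:limit} we may assume that $M=\QQ G^p/\QQ G^qX$. By homogeneity we may assume that $\phi_1$ and $\phi_2$ are linearly independent. Put $\phi_0=\phi_1+\phi_2$, and fix a positive integer $r$ that bounds $|\phi_0|$, $|\phi_1|$ and $|\phi_2|$ on the supports of the entries of $X$.

The image $H$ of $\pi=(\phi_1,\phi_2)\colon G\to\Z^2$ has finite index $\kappa$, so it contains $\kappa\Z^2$. We use coordinates $(x,y)$ on $\Z^2$. Each $\ker\phi_i$ has the form $\ker\pi\rtimes\langle t_i\rangle$, where
\[
\pi(t_0)=(\lambda_0,-\lambda_0),\qquad\pi(t_1)=(0,\lambda_1),\qquad\pi(t_2)=(\lambda_2,0),\qquad\lambda_i=\kappa/\alpha_{\phi_i}.
\]
Writing $\beta_i=\dim_{\UO(\ker\phi_i)}\tor_{\phi_i}(M)$, we have to prove that
\begin{equation}\label{eq:goal}
\frac{\beta_0}{\lambda_0}\le\frac{\beta_1}{\lambda_1}+\frac{\beta_2}{\lambda_2}.
\end{equation}

In this proof $R=\UO(\ker\pi)$, and $\dim$ means $\dim_R$. For $h\in H$ choose $g_h\in\pi^{-1}(h)$, and put
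\[
E_h=(Rg_h)^p,\quad L_h=(Rg_h)^qX,\quad E=\bigoplus_{h\in H}E_h,\quad L=\sum_{h\in H}L_h,\quad\MM=E/L .
\]
For $\Omega\subseteq\Z^2$ let $E(\Omega)$ be the module of elements of $E$ supported in $\Omega$, and let $\MM(\Omega)$ be its image in $\MM$. Left multiplication by $g\in G$ preserves the dimension of $R$-submodules, and it shifts the indices of $E_h$ and $L_h$ by $\pi(g)$.

We apply Section~\ref{sec:cyclic} to the three extensions $\ker\pi\rtimes\langle t_i\rangle$. Let $S_i=\bigoplus_jRt_i^j$, and let $d_i$ be the corresponding function on $S_i$-modules. Note that $\UO(\ker\phi_i)\otimes_{S_i}\MM=M^{\phi_i}$. If $A,A'\subseteq\MM$ are $S_i$-submodules, then $d_i(A\cap A')$ is the dimension of the intersection of their spans in $M^{\phi_i}$. This follows from Lemma~\ref{lem:growth}(ii) and the exact sequence $0\to A\cap A'\to A\to\MM/A'$.

Fix $\eps>0$. Proposition~\ref{prop:push}(ii), applied to $\phi_0$, gives
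\begin{equation}\label{eq:top}
d_0\bigl(\MM(-2r\le x+y\le0)\cap\MM(x+y\le-w)\bigr)\ge\beta_0\qquad\text{for all }w .
\end{equation}
Applied to $-\phi_1$ and $-\phi_2$, it provides a positive multiple $u$ of $\kappa$ such that the modules
\[
N_1=\MM(-2r\le x\le0)\cap\MM(x\ge u),\qquad N_2=\MM(-2r\le y\le0)\cap\MM(y\ge u)
\]
satisfy
\begin{equation}\label{eq:sides}
d_i(N_i)\le\beta_i+\eps\qquad(i=1,2).
\end{equation}

We will push elements using only relations that lie in the half-plane $x+y\le0$. Let $L^-$ be the sum of the $L_h$ with $h$ in the half-plane $x+y\le-r$, so that $L^-\subseteq E(x+y\le0)$. For $w\ge0$ define the $S_0$-module
\[
K_w=E(-2r\le x+y\le0)\cap\bigl(L^-+E(x+y\le-w)\bigr).
\]

\begin{claim}\label{cl:choice}
There are $w\ge0$ and a finitely generated $R$-submodule $V\subseteq K_w$ such that $d_0(K_w/K_{w'})\le\eps$ for all $w'\ge w$, and the image $\overline V$ of $V$ in $\MM$ satisfies $d_0(S_0\overline V)\ge\beta_0-\eps$.
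\end{claim}

\begin{proof}
The numbers $d_0(K_w)$ are finite and non-increasing, so the first condition holds for large $w$. By Lemma~\ref{lem:growth}(ii), it remains to show that the image of $K_w$ in $\MM$ contains the module in \eqref{eq:top}.

An element of that module is the class of some $v\in E(-2r\le x+y\le0)$ of the form $v=\ell^++\ell^-+e$. Here $\ell^-\in L^-$, $e\in E(x+y\le-w)$, and $\ell^+$ is a sum of elements of the remaining $L_h$. Then $\ell^+$ is supported in $x+y>-2r$. It is also supported in $x+y\le0$, being equal to $v-\ell^--e$. So $v-\ell^+$ lies in $K_w$ and has the same class as $v$.
\end{proof}

Fix such $w$ and $V$. Choose a positive multiple $s$ of $\kappa$ such that $V$ is supported in $x,y\ge-s$. Let $n$ run through the positive multiples of $\kappa$. The symbols $O(1)$ and $o(n)$ refer to $n\to\infty$ with all previous choices fixed. Consider the triangles
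\[
\Delta(c)=\{x\ge-c,\ \ y\ge-n-c,\ \ x+y\le0\}
\]
and the module
\[
W=V_{n/\lambda_0}=V+t_0V+\dots+t_0^{n/\lambda_0-1}V\subseteq E(\Delta(s)).
\]
By Lemma~\ref{lem:growth}(i), its image $\overline W$ in $\MM$ satisfies
\begin{equation}\label{eq:lower}
\dim\overline W\ge\frac n{\lambda_0}(\beta_0-\eps)-o(n).
\end{equation}
Put $\Delta=\Delta(s+u)$. The elements of $W$ that $L^-$ can push out of $\Delta$ form the submodule
\[
W'=W\cap\bigl(L^-+E(\Z^2\setminus\Delta)\bigr).
\]

\begin{claim}\label{cl:key}
We have $\dim W/W'\le\eps n/\lambda_0+O(1)$.
\end{claim}

\begin{proof}
Let $m=n+2s+2u+\kappa$. The triangles $\Delta_j=\Delta+j(m,-m)$ are pairwise disjoint. Let
\[
\theta_j\colon E\longrightarrow E\big/\bigl(L^-+E(\Z^2\setminus\Delta_j)\bigr)
\]
be the quotient map, and put $W^j=t_0^{jm/\lambda_0}W\subseteq E(\Delta_j)$. Then $\theta_j(W^i)=0$ for $i\ne j$. Since $t_0L^-=L^-$, we also have $\dim\theta_j(W^j)=\dim W/W'$.

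For $\nu\ge1$, the modules $W^0,\dots,W^{\nu-1}$ lie in $V_{\nu m/\lambda_0}$. So the image of $V_{\nu m/\lambda_0}$ under $(\theta_0,\dots,\theta_{\nu-1})$ has dimension at least $\nu\dim W/W'$.

Now choose $w'>\max\{w,m\}$. The half-plane $x+y\le-w'$ meets none of the $\Delta_j$, so every $\theta_j$ vanishes on $K_{w'}$. Hence $\nu\dim W/W'$ is at most the dimension of the image of $V_{\nu m/\lambda_0}$ in $K_w/K_{w'}$. Divide by $\nu$ and let $\nu\to\infty$, with $n$ fixed. Lemma~\ref{lem:growth} and Claim~\ref{cl:choice} give
\[
\dim W/W'\le\frac m{\lambda_0}\,d_0(K_w/K_{w'})\le\frac{\eps m}{\lambda_0}.\qedhere
\]
\end{proof}

\begin{claim}\label{cl:sides}
The image $\overline{W'}$ of $W'$ in $\MM$ satisfies
\[
\dim\overline{W'}\le\frac n{\lambda_1}(\beta_1+\eps)+\frac n{\lambda_2}(\beta_2+\eps)+o(n).
\]
\end{claim}

\begin{proof}
Let $v\in W'$. Write $v=\sum_h\ell_h+e$, where $\ell_h\in L_h$, the indices $h$ lie in the half-plane $x+y\le-r$, and $e$ is supported outside $\Delta$. Absorb into $e$ every $\ell_h$ whose support misses $\Delta$. The remaining $\ell_h$ are supported in $\Delta(s+u+2r)$, and so is $v$. Thus $e$ is supported in $F=\Delta(s+u+2r)\setminus\Delta$, which shows that $\overline{W'}\subseteq\MM(F)$.

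The set $F$ is the union of two sides and a corner:
\[
F_1=F\cap\{y\ge-n-s\},\qquad F_2=F\cap\{x\ge-s\},\qquad F_3=F\setminus(F_1\cup F_2).
\]
The corner $F_3$ has at most $(u+2r)^2$ points. So $\overline{W'}\cap(\MM(F_1)+\MM(F_2))$ has codimension $O(1)$ in $\overline{W'}$. Let $z=z_1+z_2$ be an element of this intersection, with $z_i\in\MM(F_i)$. Both $z$ and $z_2$ lie in $\MM(x\ge-s)$, and both $z$ and $z_1$ lie in $\MM(y\ge-n-s)$. Therefore
\[
z_1\in A_1:=\MM(F_1)\cap\MM(x\ge-s),\qquad z_2\in A_2:=\MM(F_2)\cap\MM(y\ge-n-s).
\]
It follows that $\dim\overline{W'}\le\dim A_1+\dim A_2+O(1)$.

The translate $F_1+(s+u,0)$ lies in the strip $-2r\le x\le0$, and its $y$-coordinates lie in an interval of length $n+O(1)$. Hence a suitable element of $G$ moves $A_1$ into
\[
N_1\cap\MM(-2r\le x\le0,\ 0\le y<\lambda_1n'),\qquad n'=n/\lambda_1+O(1).
\]
Apply Lemma~\ref{lem:growth}(iii) to the $S_1$-module $\MM(-2r\le x\le0)$, which is generated by the finitely generated $R$-module $\MM(-2r\le x\le0,\ 0\le y<\lambda_1)$. We obtain $\dim A_1\le\frac n{\lambda_1}d_1(N_1)+o(n)$. Translating $F_2$ by $(0,n+s+u)$ gives $\dim A_2\le\frac n{\lambda_2}d_2(N_2)+o(n)$ in the same way. The claim follows from \eqref{eq:sides}.
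\end{proof}

Finally, $\dim\overline W\le\dim W/W'+\dim\overline{W'}$. Insert \eqref{eq:lower} and the last two claims, divide by $n$, and let $n\to\infty$. This gives
\[
\frac{\beta_0-2\eps}{\lambda_0}\le\frac{\beta_1+\eps}{\lambda_1}+\frac{\beta_2+\eps}{\lambda_2}.
\]
As $\eps$ was arbitrary, \eqref{eq:goal} holds.
\end{proof}

\subsection{Proof of Theorems \ref{thm:first} and \ref{thm:higher} and of Corollary \ref{cor:polytope}}
Let $G$ be of type $\FP_{k+1}(\ell^2)$, with resolution $C_*$, and put $M=\coker\partial_{k+1}$. For non-trivial $\phi\colon G\to\Z$, right exactness of the tensor product gives
\[
H_k\bigl(\ker\phi;\UO(\ker\phi)\bigr)=H_k(G;T_\phi)=\ker\bigl(M^\phi\to T_\phi\otimes_{\QQ G}C_{k-1}\bigr),
\]
and likewise $H_k(G;\UO(G))\subseteq\UO(G)\otimes_{\QQ G}M$. The module $T_\phi\otimes_{\QQ G}C_{k-1}$ embeds in $\UO(G)\otimes_{\QQ G}C_{k-1}$, so $\tor_\phi(M)\subseteq H_k(G;T_\phi)$. Hence $\|\phi\|_k=\|\phi\|_M$.

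By Lemma~\ref{lem:limit} and Theorem~\ref{thm:modules}, the function $\|\cdot\|_k$ is finite, absolutely homogeneous and subadditive on the finite-dimensional space $H^1(G;\QQ)$. It is therefore Lipschitz, and it extends to a seminorm on $H^1(G;\RR)$. If $b_k^{(2)}(G)=0$, then $H_k(G;\UO(G))=0$ by (D2), and so $\|\phi\|_k=\alpha_\phi b_k^{(2)}(\ker\phi)$. This proves Theorem~\ref{thm:higher}. Theorem~\ref{thm:first} is the case $k=1$.

Under the hypotheses of Corollary~\ref{cor:polytope}, Lemma~\ref{lem:integral} shows that $G$ is of type $\FP_{k+1}(\ell^2)$ and that $l\|\cdot\|_k$ takes integer values on $H^1(G;\Z)$. By a lemma of Thurston \cite{Th86} (see also \cite{dlS16}), a seminorm on $\RR^d$ with integer values on $\Z^d$ is the maximum of finitely many linear forms with integer coefficients. Take $lP$ to be the convex hull of these forms and their negatives. \qed

\section{Finitely generated groups with prescribed Thurston map}\label{sec:wild}

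In this section we prove Theorem~\ref{thm:wild}. The construction borrows two ideas. One is folding over larger and larger finite subgroups, as in Dunwoody's inaccessible group \cite{Du93}. The other is cutting and stacking, as in Thouvenot's examples of irregular directional entropy.

\subsection{The groups}
Every countable group embeds in a finitely generated simple group \cite{Sc76}. Let $B_1$ be a finitely generated simple group that contains $\bigoplus_{i\ge0,\,q\ge2}(\Z/q*\Z)$, and put
\[
B=B_1\times B_1\times\Z^d .
\]
The construction depends on integers $q_i\ge2$ and on elements $h_{i,l}\in\Z^d$, for $i\ge0$ and $0\le l<q_i$. They will be chosen in Section~\ref{sec:parameters}. Let $\langle c_i\rangle*\langle z_i\rangle\cong\Z/q_i*\Z$ be the summand with index $(i,q_i)$ in the first factor of $B$. Put
\[
C_i=\langle c_0,\dots,c_{i-1}\rangle,\qquad m_i=|C_i|=q_0\cdots q_{i-1},\qquad e_i=\frac1{m_i}\sum_{c\in C_i}c,\qquad g_{i,l}=z_i^lh_{i,l}.
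\]
Let $G$ be obtained from $B$ by adding generators $\eta_0,\eta_1,\dots$ and the relations
\[
[\eta_i,C_i]=1,\qquad\eta_i=w_i\,\eta_{i+2},\qquad\text{where }w_i=\prod_{l=0}^{q_i-1}g_{i,l}\,\eta_{i+1}\,g_{i,l}^{-1}.
\]
Then $G=\langle B,\eta_0,\eta_1\rangle$ is finitely generated. Killing the $\eta_i$ defines a retraction $\rho\colon G\to B$. Through $\rho$ we regard characters of $\Z^d$ as characters of $G$.

Let $M=I(G,B)$, and let $\xi_i\in M$ be the class of $\eta_i-1$. Put
\[
\gamma_{i,l}=\Bigl(\prod_{j<l}g_{i,j}\,\eta_{i+1}\,g_{i,j}^{-1}\Bigr)g_{i,l},\qquad a_i=\sum_{l=0}^{q_i-1}\gamma_{i,l}.
\]
By Fox calculus, $M$ is presented by the generators $\xi_i$ and the relations
\begin{equation}\label{eq:fox}
e_i\xi_i=\xi_i,\qquad\xi_i=a_i\xi_{i+1}+w_i\xi_{i+2}.
\end{equation}
Let $M_n$ be the module given by $\xi_0,\dots,\xi_{n+1}$ and those relations \eqref{eq:fox} which involve only these generators. Since $\gamma_{i,l}$ and $w_i$ centralise $C_i$, the relations $e_i\xi_i=\xi_i$ with $i<n$ are redundant in $M_n$. Hence
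\begin{equation}\label{eq:Mn}
M_n=\QQ G\xi_n\oplus\QQ G\xi_{n+1}\cong\QQ Ge_n\oplus\QQ Ge_{n+1},\qquad M=\varinjlim M_n,
\end{equation}
and the maps $M_n\to M_{n+1}$ are surjective.

The $L^2$-Betti numbers of $B$ and of $B\cap\ker\phi$ vanish in degrees $0$ and $1$. By \eqref{eq:relativeG} and \eqref{eq:Mn}, $b_1^{(2)}(G)\le1/m_n+1/m_{n+1}$ for every $n$, so $b_1^{(2)}(G)=0$. For an epimorphism $\phi\colon\Z^d\to\Z$, we use the notation $R$, $T$ of Section~\ref{sec:cyclic}. Then \eqref{eq:relative} gives
\begin{equation}\label{eq:b1M}
b_1^{(2)}(\ker\phi)=\dim_RM^\phi .
\end{equation}
Note that $\phi(w_i)=0$, that $\phi(\gamma_{i,l})=\phi(h_{i,l})$, and that $\dim_RT_Je_i=|J|/m_i$ for finite $J$.

\begin{lemma}\label{lem:free}
Let $J,J'\subseteq\Z$. Suppose that the $q_i$ sets $J+\phi(h_{i,l})$ are pairwise disjoint and contained in $J'$. Then $v\mapsto va_ie_{i+1}$ is an injective map $T_Je_i\to T_{J'}e_{i+1}$.
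\end{lemma}

\begin{proof}
Let $v$ be a homogeneous component of an element of the kernel. By disjointness, $v\gamma_{i,l}e_{i+1}=0$ for every $l$. Since $v=ve_i$ and $\gamma_{i,l}$ centralises $C_i$, this means that $vp_l=0$, where $p_l$ is the averaging projection of the subgroup $\gamma_{i,l}\langle c_i\rangle\gamma_{i,l}^{-1}$.

The retraction $\rho$ maps these $q_i$ subgroups isomorphically onto the subgroups $z_i^l\langle c_i\rangle z_i^{-l}$, which generate their free product. So they generate their free product in $G$, and the $p_l$ are freely independent projections of trace $1/q_i$. Freely independent projections satisfy $\tr(p\vee p')=\min\{1,\tr p+\tr p'\}$ \cite[Example~3.6.7]{VDN92}. By induction $\bigvee_lp_l=1$, and hence $v=0$.
\end{proof}

\subsection{The choice of parameters}\label{sec:parameters}
Let $0<c\le\infty$. Call a finite non-empty set $J\subseteq\Z$ \emph{$c$-packable} if there is a finite non-empty $A\subseteq\Z$ such that the translates $J+a$, $a\in A$, are pairwise disjoint and lie in an interval with $\ell<c|A|$ elements. In this case $A+\{0,\ell,\dots,(\nu-1)\ell\}$ has the same property for every $\nu\ge1$, so $|A|$ can be taken arbitrarily large. An interval with fewer than $c$ elements is $c$-packable.

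\begin{lemma}\label{lem:pack}
Let $J$ be $c$-packable and let $r_0,\dots,r_{q-1}\in\Z$. If $N\in\Z$ and $|N|$ is large enough, then the sets $J+r_l+lN$ are pairwise disjoint and their union is $qc$-packable.
\end{lemma}

\begin{proof}
Let $A$ and $\ell$ be as above. Put $r=\max_l|r_l|$, $\nu=\lfloor(|N|-2r)/\ell\rfloor$ and $A'=A+\{0,\ell,\dots,(\nu-1)\ell\}$. After translating $A'$ we have $J+A'\subseteq[r,|N|-r)$. So the sets $J+a+r_l+lN$, for $a\in A'$ and $0\le l<q$, are pairwise disjoint and lie in an interval with $q|N|$ elements. Finally, $c|A'|/|N|$ tends to $c|A|/\ell>1$ as $|N|\to\infty$.
\end{proof}

Let $\Phi$ contain one epimorphism $\Z^d\to\Z$ from each pair $\pm\phi$. Let $\chi_0,\chi_1,\dots$ be a sequence in $\Phi$ in which every element occurs infinitely often, and put
\[
\Phi_i=\{\chi_j: j<i,\ f(\chi_j)>0\}.
\]
We choose the parameters recursively, together with $f(\phi)m_i$-packable sets $J_i(\phi)$ for $\phi\in\Phi_i$. At step $i$, write $\chi=\chi_i$ and
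\[
s_i=i+\sum_{j<i}\max_l|\chi(h_{j,l})| .
\]
We take $q_i\ge2$ so large that $m_{i+1}=q_im_i$ satisfies
\begin{equation}\label{eq:large}
\frac{6s_i+3}{m_{i+1}}\le2^{-i},\qquad\frac{|J_i(\phi)|}{m_{i+1}}\le2^{-i}\quad(\phi\in\Phi_i).
\end{equation}
Subject to this, we choose $q_i$ and integers $k_0,\dots,k_{q_i-1}$ as follows.
\begin{enumerate}[label=(\alph*)]
\item Suppose that $\chi\notin\Phi_i$. Let all $k_l$ be $0$. If $f(\chi)>0$, require also that $f(\chi)m_{i+1}>1$, and put $J_{i+1}(\chi)=\{0\}$.
\item Suppose that $\chi\in\Phi_i$. Let $A=\{k_0,\dots,k_{q_i-1}\}$ be a set with $q_i$ elements which shows that $J_i(\chi)$ is $f(\chi)m_i$-packable. Let $J_{i+1}(\chi)$ be a finite interval containing $J_i(\chi)+A$. We take it with exactly $\lceil f(\chi)m_{i+1}\rceil-1$ elements if $f(\chi)<\infty$, and with at least $im_{i+1}$ elements otherwise.
\end{enumerate}
Next choose $b,b'\in\Z^d$ with $\chi(b)=1$, $\chi(b')=0$, and $\phi(b')\ne0$ for all $\phi\in\Phi_i\setminus\{\chi\}$. Put $h_{i,l}=k_lb+lNb'$, and for $\phi\in\Phi_i\setminus\{\chi\}$ put
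\[
J_{i+1}(\phi)=\bigcup_l\bigl(J_i(\phi)+\phi(h_{i,l})\bigr).
\]
By Lemma~\ref{lem:pack} we can take $N$ so large that each of these unions is disjoint and $f(\phi)m_{i+1}$-packable. This completes step $i$. The construction has two further properties:
\begin{enumerate}[label=(P\arabic*)]
\item for every $\phi\in\Phi_i$, the sets $J_i(\phi)$ and $J_{i+1}(\phi)$ satisfy the hypothesis of Lemma~\ref{lem:free};
\item the set of values $\chi_i(h_{i,l})$ has diameter at most $f(\chi_i)m_{i+1}$.
\end{enumerate}

\subsection{Proof of Theorem \ref{thm:wild}}
Fix $\phi\in\Phi$.

\begin{claim}
We have $\dim_RM^\phi\le f(\phi)$.
\end{claim}

\begin{proof}
The module $M^\phi$ is the increasing union of the submodules $Q_i=T_{[-i,i]}\xi_0+T_{[-i,i]}\xi_1$. Let $i$ satisfy $\chi_i=\phi$. Put $I=[-s_i,s_i]$ and $A=\{\phi(h_{i,l}):0\le l<q_i\}$. Substituting the relations \eqref{eq:fox} with indices $0,\dots,i-1$, and then the one with index $i$, we get
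\[
Q_i\subseteq T_I\xi_i+T_I\xi_{i+1}\subseteq T_{I+A}\,\xi_{i+1}+T_I\xi_{i+1}+T_I\xi_{i+2}.
\]
By (P2) and \eqref{eq:large}, $\dim_RQ_i\le f(\phi)+3|I|/m_{i+1}\le f(\phi)+2^{-i}$. This holds for infinitely many $i$.
\end{proof}

\begin{claim}
We have $\dim_RM^\phi\ge f(\phi)$.
\end{claim}

\begin{proof}
We may assume that $f(\phi)>0$. Take $i$ with $\phi\in\Phi_i$. For $j\ge i$ put $J_j=J_j(\phi)$ and $P_j=T_{J_j}e_j$. By (P1), the maps $\iota_j\colon P_j\to P_{j+1}$, $v\mapsto va_je_{j+1}$, are injective. For $i\le j<n$ and $v\in P_j$, we have in $M_n^\phi$
\[
v\xi_j-\iota_j(v)\xi_{j+1}=vw_j\xi_{j+2}\in T_{J_j}\xi_{j+2},
\]
and the last module has dimension at most $2^{-j}$ by \eqref{eq:large}.

Consider the two maps $P_i\to M_n^\phi$ given by $v\mapsto v\xi_i$ and $v\mapsto\iota_{n-1}\cdots\iota_i(v)\,\xi_n$. Summing over $j$, we see that their difference has image of dimension at most $2^{1-i}$. The second map is injective by \eqref{eq:Mn}. So the kernel of the first has dimension at most $2^{1-i}$. The kernel of $P_i\to M^\phi$ is the increasing union of these kernels, and hence
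\[
\dim_RM^\phi\ge|J_i|/m_i-2^{1-i}.
\]
By (b), the right-hand side tends to $f(\phi)$ along the indices $i$ with $\chi_{i-1}=\phi$.
\end{proof}

By \eqref{eq:b1M}, $b_1^{(2)}(\ker\phi)=f(\phi)$ for all epimorphisms $\phi\colon\Z^d\to\Z$. It remains to remove the other characters of $G$. There is a homomorphism $G\to\Z^2$ which kills $B$ and sends $\eta_0,\eta_1$ to a basis, so these two elements have infinite order. Form
\[
G'=D_0*_{\langle\eta_0\rangle}G*_{\langle\eta_1\rangle}D_1,
\]
where $D_j$ is an infinite dihedral group with translation subgroup $\langle\eta_j\rangle$. This group is finitely generated. The map $G\to\Z^d$ extends to $G'$, and every character of $G'$ vanishes on $B_1\times B_1$, $D_0$ and $D_1$. So the free abelianisation of $G'$ is $\Z^d$.

Let $\phi\colon G'\to\Z$ be an epimorphism and let $T'$ be the associated ring. If $D\le\ker\phi$ is infinite and amenable, then $H_*(D;T')\cong\bigoplus_jH_*(t^jDt^{-j};\UO(\ker\phi))$ has dimension zero. This applies to $D_0$, $D_1$ and the two edge groups. The Mayer--Vietoris sequence and \eqref{eq:induction} therefore give
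\[
b_1^{(2)}(\ker\phi)=b_1^{(2)}(G\cap\ker\phi)=f(\phi).
\]
With coefficients in $\UO(G')$, the same sequence gives $b_1^{(2)}(G')=b_1^{(2)}(G)=0$. Thus $G'$ is the required group. \qed

\begin{remark}
In degree two, type $\FP_2$ is similarly insufficient. By Leary's theorem \cite{Le18}, the group $G'$ embeds in a group $\Gamma$ of type $\FP_2$. Embed $G'$ in $\Lambda=\Gamma\times\Z\times\Z^d$ compatibly with the maps to $\Z^d$. The double $\Lambda*_{G'}\Lambda$ is of type $\FP_2$. All $L^2$-Betti numbers of $\Lambda$ and of $\Lambda\cap\ker\phi$ vanish, for every epimorphism $\phi\colon\Z^d\to\Z$. By the Mayer--Vietoris sequence and \eqref{eq:induction}, the double has $b_2^{(2)}=0$ and $b_2^{(2)}(\ker\phi)=f(\phi)$.
\end{remark}

\section{A Thurston norm that is not polyhedral}\label{sec:round}

In this section we prove Theorem~\ref{thm:round}. We first realise the required norm by a module, using the decomposition of the lamplighter group algebra into finite blocks due to Dicks and Schick \cite{DS02}. We then pass to a group by an equivariant form of the computation of Davis and Leary for right-angled Artin groups \cite{DL03}.

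\subsection{The module}
Thompson's group $V$ is of type $\mathrm F_\infty$ \cite{Br87} and contains the lamplighter group $\langle a\rangle\wr\langle s\rangle=\Z/2\wr\Z$. Let $\Lambda=V\times\Z^2$, and let $g,h$ be a basis of $\Z^2$. Put
\[
e_i=s^i\,\frac{1+a}2\,s^{-i},\qquad u=e_0s,\qquad W=\begin{pmatrix}gu&h(1-uu^*)\\1-u^*u&u^*\end{pmatrix},\qquad M=\QQ\Lambda^2/\QQ\Lambda^2(1-W).
\]

\begin{proposition}\label{prop:lamplighter}
We have $\UO(\Lambda)\otimes_{\QQ\Lambda}M=0$. For every epimorphism $\phi\colon\Z^2\to\Z$, regarded as a character of $\Lambda$,
\[
\dim_{\UO(\ker\phi)}M^\phi=\sum_{n\ge0}2^{-n-2}\,|\phi(g^nh)| .
\]
\end{proposition}

\begin{proof}
For $n\ge0$ let $p_n=(1-e_{-1})e_0\cdots e_{n-1}(1-e_n)$, a projection of trace $2^{-n-2}$. The projections $s^{-j}p_ns^j$, for $0\le j\le n$ and $n\ge0$, are pairwise orthogonal, and their traces add up to $1$. Put $z_n=\sum_{j=0}^ns^{-j}p_ns^j$.

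Fix $n$ and write $b_j=p_ns^j$ for $0\le j\le n$, so that $\QQ\Lambda z_n=\bigoplus_j\QQ\Lambda b_j$. With $b_{-1}=b_{n+1}=0$ we have
\[
b_ju=b_{j+1},\qquad b_ju^*=b_{j-1}.
\]
Thus $\QQ\Lambda z_n$ is invariant under right multiplication by $u$ and $u^*$. So $z_n$ commutes with $u$ and $u^*$, and hence with $W$. Up to the central factors $g$ and $h$, the matrix $W$ permutes the vectors
\[
(b_0,0),\ \dots,\ (b_n,0),\ (0,b_n),\ \dots,\ (0,b_0)
\]
cyclically, and the product of the factors around the cycle is $g^nh$. So the cokernel of $1-W$ on $(\QQ\Lambda z_n)^2$ is
\[
M_n=\QQ\Lambda p_n\big/\QQ\Lambda p_n(1-g^nh).
\]
By (D4), $\UO(\Lambda)\otimes_{\QQ\Lambda}M_n=0$, and $M_n^\phi=0$ if $\phi(g^nh)=0$. Otherwise $M_n^\phi\cong T_{[0,|\phi(g^nh)|)}\,p_n$ as a $\UO(\ker\phi)$-module. In both cases $\|\phi\|_{M_n}=2^{-n-2}|\phi(g^nh)|$.

Let $z'_N=1-\sum_{n<N}z_n$, so that $\tr z'_N\to0$. We have $M=\bigoplus_{n<N}M_n\oplus M'_N$, where $M'_N$ is the cokernel of $1-W$ on $(\QQ\Lambda z_N')^2$. Hence $\UO(\Lambda)\otimes_{\QQ\Lambda}M$ has dimension at most $2\tr z'_N$ for all $N$. It vanishes by (D2), and so $\dim M^\phi=\|\phi\|_M$.

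Finally, $M'_N$ is a direct summand of the module presented by the matrix $z'_N(1-W)$, whose rank is at most $2\tr z'_N$. Proposition~\ref{prop:push}(i), with $r=\max\{|\phi(g)|,|\phi(h)|\}$, gives $\|\phi\|_{M'_N}\le4r\tr z'_N\to0$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:round}}
We begin with $k=2$. Let $Y$ be the universal cover of a finite presentation complex of $\Lambda$. Attach to $Y$ two free $\Lambda$-orbits of circles. Then attach two free orbits of $2$-cells, whose boundaries are the combinations of the new circles given by the rows of $2(1-W)\in\Mat_2(\Z\Lambda)$. Replace the quotient by $\Lambda$ with a homotopy equivalent finite simplicial complex, and subdivide barycentrically. We obtain a flag complex $L$ whose simplices are permuted freely by $\Lambda$, with finitely many orbits. For every ring $T$ containing $\QQ\Lambda$,
\begin{equation}\label{eq:H1L}
H_1\bigl(T\otimes_{\QQ\Lambda}C_*(L;\QQ)\bigr)\cong H_1(\Lambda;T)\oplus\bigl(T\otimes_{\QQ\Lambda}M\bigr).
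\end{equation}

Let $A_L$ be the right-angled Artin group on $L$, and put $G=A_L\rtimes\Lambda$. This is a graph-wreath product in the sense of \cite{KM16}. It acts on the universal cover of the Salvetti complex of $A_L$, which is contractible. There is one orbit of vertices, with stabiliser $\Lambda$, and the other cubes form finitely many free orbits. So $G$ is of type $\mathrm F_\infty$ by Brown's criterion \cite{Br87}.

The cubes of positive dimension give a free resolution $\QQ G\otimes_{\QQ\Lambda}C_*(L;\QQ)$ of $I(G,\Lambda)$, with differential
\[
1\otimes[v_0,\dots,v_m]\longmapsto\sum_i(-1)^i(v_i-1)\otimes[v_0,\dots,\widehat{v_i},\dots,v_m].
\]
Regard an epimorphism $\phi\colon\Z^2\to\Z$ as a character of $G$, and let $T$ be $T_\phi$ or $\UO(G)$. The generators $v$ of $A_L$ lie in $\ker\phi$, so by (D4) the elements $v-1$ are invertible in $T$. After tensoring the resolution with $T$, the map
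\[
\tau\otimes\sigma\longmapsto\tau\prod_{v\in\sigma}(v-1)\otimes\sigma
\]
is therefore an isomorphism onto $T\otimes_{\QQ\Lambda}C_*(L;\QQ)$ with its simplicial differential. Thus $\Tor_1^{\QQ G}(T,I(G,\Lambda))$ is the module \eqref{eq:H1L}.

The groups $\Lambda$ and $\Lambda\cap\ker\phi$ have a direct factor $\Z$, so all their $L^2$-Betti numbers vanish. Now \eqref{eq:induction}, \eqref{eq:relative}, \eqref{eq:relativeG}, (D3) and Proposition~\ref{prop:lamplighter} give
\[
b_2^{(2)}(G)=0,\qquad b_2^{(2)}(\ker\phi)=\sum_{n\ge0}2^{-n-2}\,|n\phi(g)+\phi(h)| .
\]
Let $\phi_1,\phi_2$ be the basis dual to $g,h$. The formula in Theorem~\ref{thm:round} holds for coprime integers $x,y$, and hence for all real $x,y$ by homogeneity and continuity. On the line $x=1$ the seminorm has a corner at each of the points $y=0,-1,-2,\dots$, so it is not polyhedral.

For $k>2$, take the direct product of $G$ with $k-2$ free groups of rank two, and extend $\phi_1,\phi_2$ by zero. By the K\"unneth formula, this shifts the $L^2$-Betti numbers of $G$ and of each $\ker\phi$ up by $k-2$ degrees. \qed

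\end{document}
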